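\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Error and Iteration Bounds for Overlapping\\ Localized Exponential Time Differencing Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case error of the localized exponential time differencing schemes of order $p=1,2$ for the diffusion equation. The estimates are in the maximum norm, are uniform in the mesh size, and hold in any dimension with any number of subdomains, cross points included. For time step $\tau$, overlap $\delta$ and subdomain size $H$, the error in a problem of unit size is of order $\tau^p/[(\delta+\sqrt\tau)(H+\sqrt\tau)]$. A thin overlap thus costs exactly half an order, and small subdomains cost another half. Matching upper and lower bounds are also proved for the number of Schwarz iterations, both per time step and in waveform relaxation form. Finally, we construct localized schemes of any prescribed order whose error constant does not depend on the decomposition.
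\end{abstract}

\section{Introduction}

Exponential time differencing (ETD) methods integrate the stiff linear part of an evolution equation exactly and replace the forcing by a polynomial on each time step \cite{CM,HO}. They are stable for large steps. Their main cost is the application of functions of a large matrix, which is a global operation.

Overlapping domain decomposition makes this operation local. For a parabolic problem the Schwarz iteration can be run within each step, or over a whole time window as waveform relaxation. In continuous time the latter converges linearly on long windows and superlinearly on short ones \cite{GS,GZ,GK}; see \cite{AGK} for recent two-subdomain estimates in terms of the overlap and the window length. Maximum norm stability of difference schemes coupled through interpolated interface data was studied in \cite{MR}.

Exponential integrators on overlapping subdomains were proposed in \cite{Bo} and used for very large phase field computations in \cite{Zh}. The closest work to ours is that of Hoang, Ju and Wang \cite{HJW}. For two subdomains in one dimension they proved that the localized schemes ETD1 and ETD2 have orders $p=1$ and $p=2$, with a constant that depends on the mesh size $h$ and on the overlap. They also proved that the Schwarz iteration converges at least at the elliptic rate. Later papers treat semilinear equations \cite{LJH}, nonoverlapping subdomains \cite{HJW2} and the shallow water equations \cite{MHWJ}. The experiments in \cite{HJW} show two effects that those estimates do not quantify: with a thin overlap the observed orders are about $0.6$ and $1.5$, and the iteration within one step is much faster than the elliptic rate. We know of no earlier lower bound for the error of these schemes, nor of an error estimate that is uniform in the overlap or in the number of subdomains.

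In this paper we find the dependence of the error on all the parameters. Let $\tau$ be the time step, $\delta$ the overlap and $H$ the subdomain size. When the domain size, the final time and the diffusivity equal one, the worst-case error is comparable to
\begin{equation}\label{eq:intro}
\frac{\tau^p}{(\delta+\sqrt\tau)(H+\sqrt\tau)},
\end{equation}
up to an additive term of the size $\tau^p$ of the monodomain error. The upper bound holds for subdomains of general shape in any dimension, and it is attained on every decomposition into equal boxes (Theorem~\ref{thm:error}). The same analysis gives the number of Schwarz iterations needed to halve the iteration error, again from both sides (Theorem~\ref{thm:iter}). By \eqref{eq:intro}, neither scheme has order $p$ uniformly in the decomposition. We show that such uniformity can be achieved, for every $p\ge1$, if the subdomains exchange time moments instead of nodal values (Theorem~\ref{thm:proj}).

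We represent the error by a random walk that changes subdomain whenever it meets an interface. This view of the Schwarz method is due to Lions \cite{Li}. What we add is a clock that is rounded to the time grid at each change. The error is a sum of interpolation errors along the path. Since the clock restarts from a time node, two changes in quick succession contribute little, and this is why $\delta+\sqrt\tau$ appears in \eqref{eq:intro} instead of $\delta$.

Section~\ref{sec:model} describes the model problem and the decompositions. Section~\ref{sec:alg} recalls the algorithms and the results of \cite{HJW}. Section~\ref{sec:conv} contains the analysis. We compare our estimate with published computations in Section~\ref{sec:num} and conclude in Section~\ref{sec:concl}.

\section{The model problem and overlapping decompositions}\label{sec:model}

Let $\Omega\subset(0,L)^d$ be the interior of a union of closed cells of the grid $h\Z^d$, and let $\nu>0$. We consider
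\begin{equation}\label{eq:pde}
\partial_tu=\nu\Delta u+f\ \text{ in }\Omega\times(0,T],\qquad u=\psi\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0 .
\end{equation}
Put $\Omega_h=\Omega\cap h\Z^d$. For $D\subset h\Z^d$, let $\partial D$ be the set of grid points outside $D$ that have a nearest neighbor in $D$. Distances $|x-y|$ are measured in the maximum norm. The semi-discrete solution $u_h$ is defined by replacing $\Omega$ with $\Omega_h$ and $\Delta$ with the $(2d+1)$-point Laplacian $\Delta_h$. We write $\|\cdot\|_\infty$ for the supremum over the grid points, boundary points included, and over $t\in[0,T]$.

If $u$ is smooth up to the boundary, then
\begin{equation}\label{eq:reg}
\|u_h-u\|_\infty+\|\partial_t(u_h-u)\|_\infty=O(h^2),\qquad \|\partial_t^2u_h\|_\infty=O(1).
\end{equation}
Indeed, $u_h-u$ has zero initial and boundary values and the source $\nu(\Delta_h-\Delta)u$, which is $O(h^2)$ together with its time derivatives. Its first two time derivatives at $t=0$ are therefore $O(h^2)$ and $O(1)$, and the maximum principle gives \eqref{eq:reg}.

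A \emph{decomposition} is a cover of $\Omega_h$ by subsets $\Omega_i$. Its interfaces are $\Gamma_i=\partial\Omega_i\cap\Omega_h$ and $\Gamma=\bigcup_i\Gamma_i$. Each $y\in\Gamma$ is assigned an index $o(y)$ with $y\in\Omega_{o(y)}$; this subdomain supplies the interface value at $y$. Let $\Gamma^r=\{x\in h\Z^d:\dist(x,\Gamma)<r\}$. We describe the geometry by numbers $\delta\ge h/2$, $H\le L$ and $K\ge1$ such that:
\begin{itemize}
\item[(D1)] $\dist(y,\Gamma_{o(y)})\ge\delta$ for every $y\in\Gamma$;
\item[(D2)] for every $r\ge h/2$ and every cube $Q$ of $n^d$ grid points,
$\displaystyle \#(Q\cap\Gamma^r)\le Kr\Big(\frac1{nh}+\frac1H\Big)n^d$.
\end{itemize}
Condition (D1) says that the overlap is at least $\delta$. Condition (D2) says that the interfaces are $(d-1)$-dimensional and have mean spacing at least of order $H$. The subdomains $(0,\beta L)$ and $(\alpha L,L)$ of \cite{HJW} satisfy both, with $\delta=(\beta-\alpha)L$, $H=L$ and $K=8$.

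A \emph{box decomposition} is obtained as follows. Cut $\Omega=(0,L)^d$ into $P_1\times\dots\times P_d$ equal boxes, where $P_1=\max_jP_j\ge2$, and put $H=L/P_1$. Move each interior face of each box outward by $\delta\in[h/2,H/2]$, and assume that the moved faces lie in grid planes. Let $\Omega_i$ consist of the grid points inside the $i$th enlarged box, and let $o(y)$ be the index of any closed unenlarged box that contains $y$. Then (D1) holds. Moreover, $\Gamma$ lies in $2d$ families of parallel planes with spacing at least $H$. For $r<nh$, at most $1+3nh/H$ planes of a family come within distance $r$ of $Q$, and each accounts for at most $4r/h$ grid layers. Hence (D2) holds with $K=24d$.

Throughout, $c$ and $C$ are positive constants that depend only on $d$ and $K$, and $A\asymp B$ means $cB\le A\le CB$. Our estimates are expressed through
\begin{equation}\label{eq:Phi}
\ell=\min\{L,\sqrt{\nu T}\},\qquad \Phi(r,\lambda)=1+\frac{\lambda}{r}+\frac{\lambda^2}{r(r+H)} .
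\end{equation}

\section{Localized ETD algorithms based on overlapping domain decomposition}\label{sec:alg}

\subsection{The fully discrete multidomain problem}

Let $\tau=T/M$ and $t_m=m\tau$. For $p=1$ let $Ig=g(t_{m+1})$ on $(t_m,t_{m+1}]$. For $p=2$ let $Ig$ be the piecewise linear interpolant of $g$ at the nodes $t_m$. The localized ETD$p$ solution $(v_i)$ is defined by
\begin{equation}\label{eq:scheme}
\left\{\begin{aligned}
\partial_tv_i&=\nu\Delta_hv_i+If&&\text{in }\Omega_i\times(0,T],\\
v_i(y,\cdot)&=Iv_{o(y)}(y,\cdot)&&\text{for }y\in\Gamma_i,\\
v_i(y,\cdot)&=I\psi(y,\cdot)&&\text{for }y\in\partial\Omega_i\setminus\Gamma_i,\\
v_i(\cdot,0)&=u_0&&\text{in }\Omega_i .
\end{aligned}\right.
\end{equation}
Let $A_i$ be the matrix of $\nu\Delta_h$ on $\Omega_i$ with zero boundary values. Let $F_{i,m}$ collect the source and the boundary contributions at $t_m$, and put $\varphi_k(z)=\sum_{j\ge0}z^j/(j+k)!$. Integration over one step gives
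\[
v_i(t_{m+1})=\e^{\tau A_i}v_i(t_m)+
\begin{cases}
\tau\varphi_1(\tau A_i)F_{i,m+1},&p=1,\\
\tau\varphi_1(\tau A_i)F_{i,m}+\tau\varphi_2(\tau A_i)(F_{i,m+1}-F_{i,m}),&p=2 .
\end{cases}
\]
These are the schemes of \cite{HJW}. For a family $w=(w_i)$ we write $\|w\|_{\infty,T}$ for the maximum of $|w_i(x,t_m)|$ over all $i$, $x\in\Omega_i$ and $1\le m\le M$.

\subsection{Schwarz iterations}

\emph{Method 2} of \cite{HJW} starts from a guess for the interface values at $t_1,\dots,t_M$. For $k\ge1$ it computes $v_i^{(k)}$ from \eqref{eq:scheme} with $v^{(k-1)}_{o(y)}$ on the right-hand side. \emph{Method 1} iterates within each time step, so it is Method~2 with $T=\tau$.

The known estimates are as follows.

\begin{theorem}[\cite{HJW}]\label{thm:old}
Let $d=1$, with subdomains $(0,\beta L)$ and $(\alpha L,L)$, and let the data be smooth. Then $\|v-u_h\|_{\infty,T}\le C_h\tau^p$, where $C_h$ depends on $h$, the overlap, $T$ and the data. Every two iterations of either method reduce the maximal interface error by at least the factor $\kappa=\alpha(1-\beta)/(\beta(1-\alpha))$.
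\end{theorem}

For $p=1$ and time-dependent boundary data, the constant obtained there grows like $h^{-5/2}/(1-\kappa)$. We do not use Theorem~\ref{thm:old} below.

\section{Convergence analysis}\label{sec:conv}

\subsection{Preliminary results}

Let $X$ be the continuous-time random walk on $h\Z^d$ with generator $\nu\Delta_h$. Its coordinates are independent. If $\xi$ is a stopping time with finite mean, every coordinate $V$ of $X_\xi-X_0$ satisfies $\E V=0$ and $\E V^2=2\nu\E\xi$. Hence
\begin{equation}\label{eq:cheb}
\Pb(|X_\xi-X_0|\ge R)\le 2d\nu\,\E\xi/R^2 .
\end{equation}
The mean exit time of one coordinate from an interval of length $L$ is at most
\[
\Theta=L^2/(8\nu),
\]
so the same holds for the exit time of $X$ from $\Omega_h$.

For $t\in(t_m,t_{m+1}]$ define the rounded time $[t]$ as follows. If $p=1$, then $[t]=t_{m+1}$. If $p=2$, then $[t]=t_{m+1}$ with probability $(t-t_m)/\tau$ and $[t]=t_m$ otherwise. Put $[0]=0$. In both cases $Ig(t)=\E g([t])$. The $k$th rounding below uses a random variable $U_k$, and the $U_k$ are independent of each other and of $X$. When applying the Markov property we regard them as known at time zero.

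Fix a \emph{starting state} $(i,x,t_m)$ with $x\in\Omega_i$ and $m\ge1$. Put $X_0=x$, $S_0=0$, $i_0=i$ and $\theta_0=t_m$. The $k$th \emph{leg} of the walk runs from $S_{k-1}$ to the next exit time $S_k$ from $\Omega_{i_{k-1}}$. Set
\[
\sigma_k=S_k-S_{k-1},\qquad Y_k=X_{S_k},\qquad \theta_k=\big[(\theta_{k-1}-\sigma_k)_+\big].
\]
If $\theta_k=0$ or $Y_k\notin\Omega_h$, we stop and put $N=k$. Otherwise we continue with $i_k=o(Y_k)$. Each leg contains a jump made from a point of $\Omega_h$, so $\E N<\infty$. We call $\theta_k$ the \emph{clock}. Define
\[
\zeta_k=\sum_{j\le k}\min\{\sigma_j,\theta_{j-1}\},\qquad \zeta=\zeta_N,\qquad
\Lambda_\varepsilon=\E\sum_{k\le N}\min\{\sigma_k/\varepsilon,1\}\quad(\varepsilon>0),
\]
and $\Lambda_0=\E N$. For $\varepsilon=0$ we read $\min\{\sigma/\varepsilon,1\}$ as $1$. The \emph{lifetime} $\zeta$ is a stopping time, and $S_{k-1}<\zeta$ for $k\le N$. With the rounding errors $D_k=\theta_k-(\theta_{k-1}-\sigma_k)_+$ we have
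\begin{equation}\label{eq:clock}
\zeta_n=t_m-\theta_n+\sum_{k\le n}D_k\qquad(n\le N).
\end{equation}
If $p=2$, then $D_k$ has mean zero given $X$ and $U_1,\dots,U_{k-1}$. If $p=1$, then $0\le D_k\le\min\{\sigma_k,\tau\}$.

\begin{lemma}[Representation]\label{lem:rep}
Suppose that $\partial_te_i=\nu\Delta_he_i+\rho$ in $\Omega_i$ and $e_i(\cdot,0)=0$. Suppose also that $e_i(y,\cdot)=Ie_{o(y)}(y,\cdot)+\eta(y,\cdot)$ on $\Gamma_i$ and $e_i=\eta$ on $\partial\Omega_i\setminus\Gamma_i$, where $\rho$ and $\eta$ are bounded and piecewise continuous. Then
\[
\Big|\,e_i(x,t_m)-\E\sum_{k\le N}\eta(Y_k,\theta_{k-1}-\sigma_k)\one_{\{\sigma_k<\theta_{k-1}\}}\Big|\le\|\rho\|_\infty\,\E\zeta .
\]
In particular, \eqref{eq:scheme} has a unique solution.
\end{lemma}

\begin{proof}
Let $\sigma$ be the exit time from $\Omega_i$. The entries of $\e^{sA_i}$ are $\Pb_x(X_s=x',\,\sigma>s)$, so the variation-of-constants formula reads
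\begin{equation}\label{eq:FK}
e_i(x,t)=\E_x\Big[e_i(X_\sigma,t-\sigma)\one_{\{\sigma<t\}}+\int_0^{\min\{\sigma,t\}}\rho(X_s,t-s)\,ds\Big].
\end{equation}
Insert the boundary conditions and use $Ig(t)=\E g([t])$. This expresses $e_i(x,t_m)$ through the contribution of the first leg and $\E[e_{i_1}(Y_1,\theta_1);\,N>1]$. Iterate with the strong Markov property. The remainder after $k$ legs is at most $\|e\|_{\infty,T}\Pb(N>k)$, which tends to zero. Finally, \eqref{eq:scheme} is a square linear system for the nodal values, and the estimate shows that its kernel is trivial.
\end{proof}

The error of the scheme will be governed by $\Lambda_\tau$, and the speed of the iteration by $\Lambda_0$. We estimate both at once.

\begin{lemma}\label{lem:up}
Assume (D1) and (D2). Let $\varepsilon\ge0$ and $r=\delta+\sqrt{\nu\varepsilon}$. For every starting state,
$\Lambda_\varepsilon\le C\,\Phi\big(r,\sqrt{\nu\E\zeta}\big)$.
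\end{lemma}

\begin{proof}
Put $a=r^2/\nu$. Consider a leg of length $\sigma$ that starts at $y\in\Gamma$, and measure time from its start. Let $\sigma'\ge\sigma$ be the hitting time of $\Gamma_{o(y)}$, where the walk is allowed to leave $\Omega_h$. Let $\xi$ be the smallest of $\sigma'$, $a$ and the first time at which $|X-y|\ge r$. We claim that
\[
\min\{\sigma/\varepsilon,1\}\le 4\xi/a+\one_{\{|X_\xi-y|\ge r/2\}} .
\]
This is clear if $\xi=a$ or $|X_\xi-y|\ge r/2$. Otherwise $\xi=\sigma'$, and (D1) gives $\delta<r/2$. Then $\varepsilon>a/4$, and the claim follows. By \eqref{eq:cheb},
\[
\E\min\{\sigma/\varepsilon,1\}\le(4+8d)\,\E\xi/a .
\]
Apply this to the legs $2\le k\le N$. We have $\sigma'=\sigma$ on all of them except possibly the last. The intervals $[S_{k-1},S_{k-1}+\xi_k)$ are therefore disjoint. They lie in $[0,\zeta+a]$, and $X\in\Gamma^r$ on each. Thus
\begin{equation}\label{eq:occ}
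\Lambda_\varepsilon\le C+\frac Ca\,\E\int_0^\zeta\one_{\Gamma^r}(X_s)\,ds .
\end{equation}

Let $g_s(j)$ be the probability that one coordinate has moved by $jh$ at time $s$. It is a multiple of a modified Bessel function of order $|j|$, and so is nonincreasing in $|j|$. With $n=\lceil\sqrt{\nu s}/h\rceil$,
\[
g_s(0)=\frac1{2\pi}\int_{-\pi}^{\pi}\e^{-4\nu sh^{-2}\sin^2(z/2)}\,dz\le\min\Big\{1,\frac{\sqrt\pi\,h}{4\sqrt{\nu s}}\Big\}\le\frac1n .
\]
Split $\Z$ into the blocks $\{jn,\dots,jn+n-1\}$. Except on the two central blocks, the maximum of $g_s$ is at most its mean over the next block towards the origin. So the block maxima sum to at most $3/n$. Taking products and using (D2), we get $\Pb_x(X_s\in\Gamma^r)\le3^dKr((\nu s)^{-1/2}+H^{-1})$ for all $x$. Since a probability is at most one, we may replace $H$ by $r+H$ at the cost of a constant. Hence
\[
G(s):=\sup_x\E_x\int_0^s\one_{\Gamma^r}(X_t)\,dt\le Cr\Big(\sqrt{s/\nu}+\frac{s}{r+H}\Big).
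\]
Take $s=\E\zeta$. By the Markov property at the times $js$, the expectation in \eqref{eq:occ} is at most $G(s)\sum_{j\ge0}\Pb(\zeta>js)\le2G(s)$. This proves the lemma.
\end{proof}

\begin{lemma}[Lifetime]\label{lem:life}
Assume (D1) and (D2). There is $c_0=c_0(d,K)\in(0,1]$ such that $\nu\E\zeta\le C\bar\ell^{\,2}$ for every starting state, where
\[
\bar\ell=\begin{cases}L&\text{if $p=1$ and }\sqrt{\nu\tau}>c_0H,\\ \ell&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We always have $\E\zeta\le\Theta$. If $p=2$, then \eqref{eq:clock} gives $\E\zeta\le T$. If $p=1$, it gives $\E\zeta\le T+\tau\Lambda_\tau$. Put $\lambda^2=\nu\E\zeta$. Lemma~\ref{lem:up} with $r\ge\sqrt{\nu\tau}$ yields
\[
\lambda^2\le\nu T+C\big(\nu\tau+\lambda\sqrt{\nu\tau}+\lambda^2\sqrt{\nu\tau}/H\big).
\]
If $\sqrt{\nu\tau}\le c_0H$ with $c_0$ small, this implies $\lambda^2\le C\nu T$.
\end{proof}

\begin{lemma}\label{lem:low}
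Consider a box decomposition. Let $\varepsilon\ge0$ and $r=\delta+\sqrt{\nu\varepsilon}$. For some starting state,
$\Lambda_\varepsilon\ge c\,\Phi(r,\ell)-C$.
\end{lemma}

\begin{proof}
If $\ell<24r$, then $\Phi(r,\ell)\le C$ and there is nothing to prove. So let $\ell\ge24r$, which implies $h\le\ell/12$. Put $a=r^2/\nu$. Let $Z$ be the union of the slabs $|x_1-jH|\le r$ for $1\le j<P_1$.

\emph{Step 1: the time spent in $Z$ during one leg.}
During a leg the first coordinate stays in an interval, and the points of $Z$ in that interval lie within $r+\delta\le2r$ of its ends. There are at most $4r/h$ such values of $x_1$. By the formula for the Green function of an interval, the mean time spent at each is at most $2rh/\nu$. So the mean time spent in $Z$ is at most $8a$, from any point of the subdomain. The Markov property at time $\varepsilon\le a$ gives
\[
\E\int_0^\sigma\one_Z(X_s)\,ds\le\E\min\{\sigma,\varepsilon\}+8a\,\Pb(\sigma>\varepsilon)\le9a\,\E\min\{\sigma/\varepsilon,1\}.
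\]
Summing over the legs, we find
\begin{equation}\label{eq:low1}
\Lambda_\varepsilon\ge\frac1{9a}\,\E\int_0^\zeta\one_Z(X_s)\,ds .
\end{equation}

\emph{Step 2: the walk lives long enough.}
Let $b=\lfloor P_1/2\rfloor H\in[L/3,L/2]$. Start with $\theta_0=T$ from a grid point $x^*$ within $h/2$ of $(b,L/2,\dots,L/2)$. Let $\chi$ be the first time at which $|X-x^*|\ge\ell/4$, and put $\xi=\min\{\zeta,\chi\}$. The walk stays in $\Omega_h$ before time $\chi$.

Let $n$ be the number of $k\le N$ with $\zeta_k<\chi$. The event $\{k\le n\}$ is determined by $X$ and $U_1,\dots,U_{k-1}$, so $\E\sum_{k\le n}D_k\ge0$. On $\{\zeta<\chi\}$ we have $n=N$ and $\theta_n=0$. By \eqref{eq:clock},
\[
\E\xi\ge\E\zeta_n\ge\E(T-\theta_n)\ge T\,\Pb(\zeta<\chi).
\]
By \eqref{eq:cheb}, $\Pb(\chi\le\zeta)\le32d\nu\E\xi/\ell^2$. The two probabilities sum to one, so
\begin{equation}\label{eq:low2}
\nu\,\E\xi\ge c\,\ell^2 .
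\end{equation}

\emph{Step 3: the total time spent in $Z$.}
Let $V$ be the first coordinate of $X_\xi-x^*$. Then $|V|\le\ell/3$, $\E V=0$ and $\E V^2\ge c\ell^2$. For a grid value $w$, the second difference of $(z-w)_+$ is $h^{-1}\one_{\{z=w\}}$. Dynkin's formula therefore gives the discrete Tanaka identity: for $s\ge0$, the mean time spent before $\xi$ in the grid layer $x_1=x_1^*\pm s$ is $(h/\nu)\E(\pm V-s)_+$.

Let $H'$ be the least multiple of $H$ that exceeds $2r$, so that $H'\le H+2r$. The slabs of half-width $r$ around $b\pm jH'$, $j\ge0$, are disjoint, and each contains at least $r/h$ layers. In the central slab $s\le2r$, and in the others $s\le2jH'$. Hence
\[
\E\int_0^\xi\one_Z(X_s)\,ds\ge\frac r\nu\,\E\Big[\frac{|V|}2+\sum_{j\ge1}(|V|-2jH')_+\Big]-2a .
\]
Here a slab whose center lies outside $(0,L)$ contributes zero to the sum, because then $jH'\ge L/3\ge|V|$. The bracket is at least $|V|/2\ge V^2/\ell$. It is also at least $V^2/(4H')$, because the trapezoidal rule overestimates the integral of the convex function $s\mapsto(|V|-s)_+$. So its mean is at least $c(\ell+\ell^2/(r+H))$, and \eqref{eq:low1} completes the proof.
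\end{proof}

To turn Lemma~\ref{lem:low} into a lower bound for the error, we need to know that exit times do not cluster at multiples of $\tau$. With $\{s\}$ the fractional part of $s$, put
\[
b_1(s)=\{s\},\qquad b_2(s)=\tfrac12\{s\}(1-\{s\}).
\]
Then $0\le b_2(s)\le b_1(s)\le\min\{s,1\}$ for $s\ge0$.

\begin{lemma}\label{lem:exit}
Let $\sigma$ be the exit time from a subdomain $\Omega_i$ of a box decomposition, and let $\mu_i$ be the least eigenvalue of $-A_i$. For all $x\in\Omega_i$ and $t>0$,
\[
\Pb_x(\sigma>t)\le C\e^{-\mu_it},\qquad \E_xb_2(\sigma/\tau)\ge c\,\E_x\min\{\sigma/\tau,1\}.
\]
\end{lemma}

\begin{proof}
The function $F(t)=\Pb_x(\sigma>t)$ is a product of $d$ one-dimensional survival probabilities. For the $j$th point of an interval of $n$ cells, this probability is
\[
\phi(t)=\sum_{k<n,\ k\text{ odd}}\frac2n\cot\frac{k\pi}{2n}\,\sin\frac{k\pi j}n\;\e^{-\omega_kt},\qquad \omega_k=\frac{4\nu}{h^2}\sin^2\frac{k\pi}{2n}.
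\]
The coefficients are bounded by $4/(\pi k)$, and $4k^2\le\omega_k(nh)^2/\nu\le\pi^2k^2$. This gives $\phi(t)\le C\e^{-\omega_1t}$ when $\omega_1t\ge1$, and for smaller $t$ the bound is trivial. The first assertion follows.

With $z=\sqrt{\nu t}/(nh)$ and $q=1,2$, we also have
\[
t^q|\phi^{(q)}(t)|\le C\sum_{k\ge1}z\,(zk)^{2q-1}\e^{-4(zk)^2}\le C\sum_{k\ge1}z\,\e^{-zk}\le C .
\]
So the density $g=-F'$ of $\sigma$ satisfies $|g'(t)|\le C/t^2$. For the intervals $J_m=[(m+\frac14)\tau,(m+\frac54)\tau]$ we obtain
\[
\sum_{m\ge0}\max_{J_m}g\le\frac1\tau+\int_{\tau/4}^\infty|g'|\,dt\le\frac C\tau .
\]
Thus, for $\gamma\le1/4$, the number $\sigma/\tau+\frac12$ lies within $\gamma$ of an integer with probability at most $C\gamma$. Fix $\gamma$ with $C\gamma\le1/2$. Then $\E_xb_2(\sigma/\tau+\frac12)\ge\gamma/8$ for all $x\in\Omega_i$. Since $b_2(s)\ge s/4$ on $[0,\frac12]$, the Markov property at time $\tau/2$ yields
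\[
\E_xb_2(\sigma/\tau)\ge\tfrac14\E_x[\sigma/\tau;\,\sigma\le\tau/2]+\tfrac\gamma8\,\Pb_x(\sigma>\tau/2).
\]
This implies the second assertion.
\end{proof}

\subsection{Convergence of the localized ETD solutions to the semi-discrete solution}

\begin{theorem}\label{thm:error}
Let $p\in\{1,2\}$ and $r=\delta+\sqrt{\nu\tau}$, and let $\bar\ell$ be as in Lemma~\ref{lem:life}.
\begin{itemize}
\item[(i)] For every decomposition satisfying (D1) and (D2),
\[
\|v-u_h\|_{\infty,T}\le C\tau^p\Big(\Phi(r,\bar\ell)\,\|\partial_t^pu_h\|_\infty+\frac{\bar\ell^{\,2}}\nu\,\|\partial_t^pf\|_\infty\Big).
\]
\item[(ii)] For every box decomposition, the solution $u=u_h=t^p/p!$ satisfies
\[
c\,\tau^p\,\Phi(r,\ell)\le\tau^p+\|v-u_h\|_{\infty,T}\le C\,\tau^p\,\Phi(r,\bar\ell).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The errors $e_i=v_i-u_h$ satisfy the hypotheses of Lemma~\ref{lem:rep} with $\rho=If-f$ and $\eta=Iu_h-u_h$. Clearly $\|\rho\|_\infty\le\tau^p\|\partial_t^pf\|_\infty$. Since $\theta_{k-1}$ is a time node, the interpolation remainder formula gives, for $\sigma_k<\theta_{k-1}$,
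\begin{equation}\label{eq:defect}
\eta(Y_k,\theta_{k-1}-\sigma_k)=\tau^p\,b_p(\sigma_k/\tau)\,\partial_t^pu_h(Y_k,t')
\end{equation}
with some $t'\in[0,T]$. As $b_p(s)\le\min\{s,1\}$, we obtain
\begin{equation}\label{eq:basic}
|e_i(x,t_m)|\le\tau^p\big(\Lambda_\tau\|\partial_t^pu_h\|_\infty+\E\zeta\,\|\partial_t^pf\|_\infty\big).
\end{equation}
Lemmas~\ref{lem:up} and~\ref{lem:life} now give (i).

For $u=t^p/p!$ we have $\partial_t^pf=0$, so the upper bound in (ii) follows from (i). Moreover $\rho=0$, and the derivative in \eqref{eq:defect} equals one. The condition $\sigma_k<\theta_{k-1}$ can fail only for $k=N$. Applying Lemma~\ref{lem:exit} to each leg, we get
\[
e_i(x,t_m)\ge\tau^p\Big(\E\sum_{k\le N}b_p(\sigma_k/\tau)-1\Big)\ge\tau^p(c\Lambda_\tau-1).
\]
By Lemma~\ref{lem:low}, $\|e\|_{\infty,T}\ge\tau^p(c\,\Phi(r,\ell)-C)$. Since also $\|e\|_{\infty,T}\ge0$, the lower bound follows.
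\end{proof}

\begin{remark}
By \eqref{eq:reg}, the bound (i) is uniform in $h$ for smooth $u$. It also holds for $v-u$ after adding $O(h^2)$, with a constant in that term that does not depend on the decomposition.

For a box decomposition with $L=T=\nu=1$ we have $\ell=\bar\ell=1$, and $\tau^p\Phi(r,1)$ is comparable to \eqref{eq:intro}. There are three regimes:
\[
\frac{\tau^p}{\delta H}\ \text{ if }\sqrt\tau\le\delta,\qquad
\frac{\tau^{p-1/2}}{H}\ \text{ if }\delta\le\sqrt\tau\le H,\qquad
\tau^{p-1}\ \text{ if }H\le\sqrt\tau .
\]
The order that holds uniformly in the overlap, for fixed $H$, is thus exactly $p-\frac12$. The order that holds uniformly over all decompositions is exactly $p-1$. For the latter upper bound no geometric assumption is needed, because \eqref{eq:basic} always holds and $\tau\Lambda_\tau\le\E\zeta\le\Theta$.
\end{remark}

\subsection{Convergence of the Schwarz iterates to the localized ETD solutions}

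Let $q_k$ be the least number such that, for every initial guess,
\[
\|v^{(k)}-v\|_{\infty,T}\le q_k\max_{y\in\Gamma,\ 1\le m\le M}\big|v^{(0)}_{o(y)}(y,t_m)-v_{o(y)}(y,t_m)\big| .
\]
Let $k_*=\min\{k\ge1:q_k\le1/2\}$ be the number of iterations needed to halve the error in the worst case.

\begin{theorem}\label{thm:iter}
Let $p\in\{1,2\}$. Under (D1) and (D2), Method~2 satisfies
\[
q_k\le2^{-\lfloor k/k_*\rfloor},\qquad k_*\le C\,\Phi(\delta,\bar\ell).
\]
For every box decomposition, $k_*\ge c\,\Phi(\delta,\ell)$. The same holds for Method~1 with $T=\tau$.
\end{theorem}

\begin{proof}
Put $w^{(k)}=v^{(k)}-v$. Applying \eqref{eq:FK} $k$ times, as in Lemma~\ref{lem:rep}, we get
\[
w_i^{(k)}(x,t_m)=\E\big[w^{(0)}_{o(Y_k)}(Y_k,\theta_k);\,N>k\big].
\]
Hence $q_k=\max\Pb(N>k)$, the maximum being over all starting states; it is attained for $w^{(0)}=1$. The sequence $q_k$ is nonincreasing and $q_{k+j}\le q_kq_j$, which gives the first inequality.

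Let $\Lambda=\max\E N\ge1$. Markov's inequality gives $q_k\le\Lambda/(k+1)$, so $k_*\le2\Lambda$. Conversely, with $q_0=1$, we have $\Lambda\le\sum_{k\ge0}q_k\le2k_*$. It remains to apply Lemmas~\ref{lem:up}, \ref{lem:life} and~\ref{lem:low} with $\varepsilon=0$, and to use $k_*\ge1$ to remove the additive constant.
\end{proof}

\begin{remark}
For Method~1 on a box decomposition with $\sqrt{\nu\tau}\le c_0H$, the theorem gives
\[
k_*\asymp1+\sqrt{\nu\tau}/\delta,
\]
whatever the number of subdomains. For two equal subdomains, Theorem~\ref{thm:old} gives only $k_*\le CL/\delta$. This quantifies the dependence on the time step that was expected in \cite{HJW} and observed there numerically.
\end{remark}

\subsection{ETD1 with large time steps}

The upper and lower bounds above match unless $p=1$, $\sqrt{\nu\tau}>c_0H$ and $\nu T<L^2$. In that case Theorem~\ref{thm:error}(ii) already shows that $\tau+\|v-u_h\|_{\infty,T}\ge cT$ for $u=t$, so the scheme is inaccurate. The reason is that the clock of ETD1 moves only during legs of length at least $\tau$, and such legs are now rare. For cubes we can determine this effect as well.

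\begin{theorem}\label{thm:large}
Let $p=1$, and consider a box decomposition with $P_1=\dots=P_d$ and $\delta\le H/4$. Put
\[
\mu=\min_i\mu_i,\qquad T_*=T\varphi_1(\mu\tau)=T\,\frac{\e^{\mu\tau}-1}{\mu\tau},\qquad \ell_*=\min\{L,\sqrt{\nu T_*}\}.
\]
Then Theorems~\ref{thm:error} and~\ref{thm:iter} hold for all $\tau$ and $T$ with both $\ell$ and $\bar\ell$ replaced by $\ell_*$.
\end{theorem}

\begin{proof}
We have $\mu\asymp\nu/H^2$, and the mean exit time from any subdomain is at most $CH^2/\nu$. If $\sqrt{\nu\tau}\le c_0H$, then $T_*\asymp T$ and there is nothing new. So assume $\sqrt{\nu\tau}>c_0H$. It suffices to prove $\E\zeta\le CT_*$, and to prove Lemma~\ref{lem:low} with $\ell_*$ in place of $\ell$.

\emph{Upper bound.}
For each cube with $\mu_i=\mu$, call the grid points within $H/4$ of its center a \emph{core}. A core meets no other subdomain, and it has at least $H/(4h)$ points in each direction. Every point of $\Omega_h$ is within $2H$ of all the points of some core. In the notation of Lemma~\ref{lem:up}, the local central limit theorem \cite{LL} gives $g_s(j)\ge ch/H$ for $s=H^2/\nu$ and $|j|h\le2H$; for bounded $H/h$ this follows from positivity. So, from any point of $\Omega_h$, the walk is in a core at time $H^2/\nu$ with probability at least $c$. The principal eigenfunction of the enlarged cube, a product of sines, is at most $1$ and is at least $2^{-d}$ on the core. Hence $\Pb_x(\sigma>\tau)\ge2^{-d}\e^{-\mu\tau}$ for $x$ in a core.

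Divide time into successive trials. In each trial we wait for time $H^2/\nu$ and then, if $\zeta$ has not been reached, until the current leg ends. A trial succeeds if $\zeta$ is reached during the first wait, or if the second wait exceeds $\tau$. Given the past, a trial has mean length at most $CH^2/\nu$ and succeeds with probability at least $c\e^{-\mu\tau}$. A success either ends the lifetime or lowers the clock by at least $\tau$, so $M$ successes suffice. Therefore $\E\zeta\le CM\e^{\mu\tau}/\mu\le CT_*$.

\emph{Lower bound.}
Let $C_1$ be a large constant. If $\ell_*\le C_1H$, then $\ell_*\le C\ell$, because $\ell\ge c_0H$, and Lemma~\ref{lem:low} suffices. Otherwise we repeat its proof with $\ell_*$ in place of $\ell$. Only \eqref{eq:low2} needs a new argument.

Let $F(t)=\Pb_x(\sigma>t)$ for any subdomain and any $x$ in it. Lemma~\ref{lem:exit} and the Markov property give $F(j\tau)\e^{\mu(j\tau-s)}\le CF(s)$ for $s\le j\tau$. Integrating over $(j-1)\tau<s<j\tau$ and summing over $j\ge1$, we obtain
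\[
\varphi_1(\mu\tau)\;\tau\,\E_x\lfloor\sigma/\tau\rfloor\le C\,\E_x\sigma .
\]
The $k$th leg lowers the clock by at most $\tau\lfloor\sigma_k/\tau\rfloor$, and on $\{\zeta<\chi\}$ the clock falls from $T$ to $0$. Sum over the legs that start before $\xi$. Their mean total length is at most $\E\xi+CH^2/\nu$, so
\[
T_*\,\Pb(\zeta<\chi)\le C(\E\xi+H^2/\nu).
\]
Together with $\Pb(\chi\le\zeta)\le32d\nu\E\xi/\ell_*^2$, this gives $\ell_*^2\le C(\nu\E\xi+H^2)$. For $C_1$ large, \eqref{eq:low2} follows with $\ell_*$ in place of $\ell$.
\end{proof}

\subsection{Schemes of any order, uniformly in the decomposition}

Let $p\ge1$ now be any integer. Let $\mathcal V$ be the space of functions on $(0,T]$ that are polynomials of degree at most $p$ on each step. Let $\Pi$ be the orthogonal projection of $L^2(0,T)$ onto $\mathcal V$. The \emph{projected scheme} is \eqref{eq:scheme} with $\Pi$ in place of $I$. The subdomains then exchange $p+1$ moments per interface point and step.

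This is still an ETD scheme. If the forcing on a step is $\sum_{j\le p}F_js^j/j!$, with $s=t-t_m$, then the moments are
\[
\int_0^\tau\frac{(\tau-s)^n}{n!}\,v_i(t_m+s)\,ds=\tau^{n+1}\varphi_{n+1}(\tau A_i)v_i(t_m)+\sum_{j=0}^p\tau^{n+j+2}\varphi_{n+j+2}(\tau A_i)F_j .
\]
The projection does not preserve positivity, so the clock is no longer available. We use instead an energy estimate of the kind familiar from discontinuous Galerkin methods for transport \cite{JP}. Below, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(0,T)$, and $C_p$ depends only on $p$. Let $R_s$ be the delay operator: $R_sg(t)=g(t-s)$ for $t>s$, and $R_sg(t)=0$ otherwise.

\begin{lemma}\label{lem:energy}
Let $z\in\mathcal V$, and let $\eta$ be bounded and orthogonal to $\mathcal V$. For all $s\ge0$,
\[
\|\Pi R_s(z+\eta)\|^2\le\|z\|^2+C_p\,sM\,\|\eta\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
If $s\ge\tau/2$, use $\|z+\eta\|^2\le\|z\|^2+M\tau\|\eta\|_\infty^2$. Let $s<\tau/2$, and put $g=\Pi R_s(z+\eta)$, $w=R_s^*g$ and $D=w-z$. Since $\|g\|^2=(z+\eta,w)$ and $\|w\|\le\|g\|$,
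\[
\|g\|^2\le2(z+\eta,w)-\|w\|^2=\|z\|^2-\|D\|^2+2(\eta,D).
\]
On $(t_m,t_{m+1}-s)$ the function $D$ equals a polynomial $\pi_m$ of degree at most $p$. This interval contains half of the step $J=(t_m,t_{m+1})$, so $\|\pi_m\|_{L^2(J)}\le C_p\|D\|_{L^2(J)}$. By orthogonality,
\[
\Big|\int_J\eta D\,dt\Big|=\Big|\int_{t_{m+1}-s}^{t_{m+1}}\eta\,(D-\pi_m)\,dt\Big|\le C_p\sqrt s\,\|\eta\|_\infty\|D\|_{L^2(J)} .
\]
Summing over the steps gives $|(\eta,D)|\le C_p\sqrt{sM}\,\|\eta\|_\infty\|D\|$, and Young's inequality completes the proof.
\end{proof}

\begin{theorem}\label{thm:proj}
Let $p\ge1$. For every decomposition, with no assumption on its geometry, the projected scheme has a unique solution, and the Schwarz iteration converges to it. Moreover,
\[
\max_i\|v_i-u_h\|_\infty\le C_p\Big[\Big(1+\frac{\sqrt{T\Theta}}\tau\Big)\|u_h-\Pi u_h\|_\infty+\Theta\sqrt{\frac T\tau}\;\|f-\Pi f\|_\infty\Big].
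\]
In particular, if $u$ is smooth, then $\max_i\|v_i-u\|_\infty\le C_u(\tau^p+h^2)$. The constant $C_u$ depends on $u,p,d,\nu,L,T$, but not on $h$, $\tau$, the overlap, or the number and shape of the subdomains.
\end{theorem}

\begin{proof}
For $y\in\Gamma$ let $\sigma$ be the exit time from $\Omega_{o(y)}$, and put $Q(y,y')=\Pb_y(X_\sigma=y')$ for $y'\in\Gamma$. This matrix describes the sequence of legs when no clock is used. These legs fill the time until the walk leaves $\Omega_h$. Hence $Q^k\to0$, and for any function $\alpha$ on $\Gamma$ and any constant $\gamma\ge0$,
\begin{equation}\label{eq:comp}
\alpha(y)\le(Q\alpha)(y)+\gamma\,\E_y\sigma\ \text{ for all }y\in\Gamma\quad\Longrightarrow\quad\alpha\le\gamma\Theta .
\end{equation}
Extend functions $z:\Gamma\to\mathcal V$ by zero to $\partial\Omega_h$. By \eqref{eq:FK}, the linear part of the Schwarz map on the interface data is $(\mathcal Kz)(y)=\E_y[\Pi R_\sigma z(X_\sigma)]$. It satisfies $\|(\mathcal Kz)(y)\|\le\sum_{y'}Q(y,y')\|z(y')\|$, so $\mathcal K^k\to0$. This proves unique solvability and convergence of the iteration.

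Put $e_i=v_i-u_h$, $\eta=\Pi u_h-u_h$, $\rho=\Pi f-f$, and $z(y)=\Pi e_{o(y)}(y,\cdot)$ for $y\in\Gamma$. The boundary values of $e_i$ are $z+\eta$. By \eqref{eq:FK} and linearity, $z=z_1+z_2$, where
\[
z_1(y)=\E_y\big[\Pi R_\sigma(z_1+\eta)(X_\sigma)\big],\qquad
z_2(y)=(\mathcal Kz_2)(y)+\E_y\int_0^\sigma\Pi R_s\rho(X_s)\,ds .
\]
By Jensen's inequality and Lemma~\ref{lem:energy}, the function $\alpha(y)=\|z_1(y)\|^2$ satisfies the hypothesis of \eqref{eq:comp} with $\gamma=C_pM\|\eta\|_\infty^2$. The function $\alpha(y)=\|z_2(y)\|$ satisfies it with $\gamma=\sqrt T\|\rho\|_\infty$. Thus
\[
\|z(y)\|\le C_p\sqrt{M\Theta}\,\|\eta\|_\infty+\Theta\sqrt T\,\|\rho\|_\infty .
\]
On $\mathcal V$ we have the inverse inequality $\|z(y)\|_\infty\le C_p\tau^{-1/2}\|z(y)\|$. Also, \eqref{eq:FK} gives $\|e_i\|_\infty\le\|z\|_\infty+\|\eta\|_\infty+\Theta\|\rho\|_\infty$. Together these prove the stated estimate.

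If $u$ is smooth, then $\|\rho\|_\infty=O(\tau^{p+1})$. By \eqref{eq:reg},
\[
\|\eta\|_\infty\le C_p\tau^{p+1}\|\partial_t^{p+1}u\|_\infty+C_p\tau\|\partial_t(u_h-u)\|_\infty=O(\tau^{p+1}+\tau h^2).
\]
The last assertion follows.
\end{proof}

\section{Comparison with numerical results}\label{sec:num}

We report no new computations, but Theorem~\ref{thm:error} can be compared with the one-dimensional accuracy test of \cite{HJW}. There $\nu=1$, $T=1/4$, $h=1/256$ and $u=\e^{\pi^2t}\sin\pi(x-\frac14)$. The subdomains are $(-1,\delta)$ and $(-\delta,1)$, so the overlap has width $2\delta$. The theorem suggests an error of order $\tau^p/(2\delta+\sqrt\tau)$.

Table~\ref{tab} lists the published relative errors divided by this quantity. The errors themselves vary by a factor of about $10$ for ETD1 and about $85$ for ETD2. The quotients lie in $[2.1,3.0]$ and in $[4.0,5.0]$, respectively.

\begin{table}[ht]
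\centering
\begin{tabular}{|c|cccc|cccc|}
\hline
&\multicolumn{4}{c|}{ETD1}&\multicolumn{4}{c|}{ETD2}\\
$1/\tau$&40&80&160&320&40&80&160&320\\
\hline
$\delta=h$&2.5&2.4&2.2&2.1&4.8&4.9&4.9&4.9\\
$\delta=2h$&2.6&2.4&2.3&2.2&4.8&4.9&4.9&4.9\\
$\delta=4h$&2.7&2.5&2.4&2.3&4.9&4.9&4.8&4.6\\
$\delta=8h$&2.8&2.6&2.4&2.3&5.0&4.8&4.6&4.2\\
$\delta=16h$&3.0&2.7&2.5&2.3&5.0&4.7&4.3&4.0\\
\hline
\end{tabular}
\caption{The relative errors reported in \cite{HJW}, multiplied by $(2\delta+\sqrt\tau)/\tau^p$.}\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

One function, $\Phi$, controls both the accuracy of localized ETD and the cost of computing it. The worst-case error is of order $\tau^p\Phi(\delta+\sqrt{\nu\tau},\ell)$, and halving the iteration error takes of order $\Phi(\delta,\ell)$ Schwarz iterations. The order reduction seen with thin overlaps is therefore a property of the schemes. Exchanging time moments gives any prescribed order, uniformly in the decomposition.

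The analysis is for the linear equation with constant diffusivity on a uniform grid, and the lower bounds are for box decompositions. For ETD1 with $\sqrt{\nu\tau}>c_0H$ and $\nu T<L^2$, we have matched the two bounds only for cubes with $\delta\le H/4$. Theorem~\ref{thm:proj} obtains order $p$ from polynomials of degree $p$, and we have not decided whether degree $p-1$ would suffice.

\begin{thebibliography}{99}

\bibitem{AGK} A.~Alfonso Rodriguez, M.~J. Gander and F.~Kwok, \emph{A first closed-form Robin parameter for optimized Schwarz waveform relaxation as a function of iteration count, overlap, and time window length}, arXiv:2611.05576, 2026.

\bibitem{Bo} L.~Bonaventura, \emph{Local exponential methods: a domain decomposition approach to exponential time integration of PDEs}, arXiv:1505.02248, 2015.

\bibitem{CM} S.~M. Cox and P.~C. Matthews, \emph{Exponential time differencing for stiff systems}, J. Comput. Phys., 176 (2002), pp.~430--455.

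\bibitem{GS} M.~J. Gander and A.~M. Stuart, \emph{Space-time continuous analysis of waveform relaxation for the heat equation}, SIAM J. Sci. Comput., 19 (1998), pp.~2014--2031.

\bibitem{GZ} M.~J. Gander and H.~Zhao, \emph{Overlapping Schwarz waveform relaxation for the heat equation in $n$ dimensions}, BIT, 42 (2002), pp.~779--795.

\bibitem{GK} E.~Giladi and H.~B. Keller, \emph{Space-time domain decomposition for parabolic problems}, Numer. Math., 93 (2002), pp.~279--313.

\bibitem{HJW} T.-T.-P. Hoang, L.~Ju and Z.~Wang, \emph{Overlapping localized exponential time differencing methods for diffusion problems}, Commun. Math. Sci., 16 (2018), pp.~1531--1555. Statements and data are quoted from arXiv:1711.02199.

\bibitem{HJW2} T.-T.-P. Hoang, L.~Ju and Z.~Wang, \emph{Nonoverlapping localized exponential time differencing methods for diffusion problems}, J. Sci. Comput., 82 (2020), article 37.

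\bibitem{HO} M.~Hochbruck and A.~Ostermann, \emph{Exponential integrators}, Acta Numer., 19 (2010), pp.~209--286.

\bibitem{JP} C.~Johnson and J.~Pitk\"aranta, \emph{An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation}, Math. Comp., 46 (1986), pp.~1--26.

\bibitem{LL} G.~F. Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LJH} X.~Li, L.~Ju and T.-T.-P. Hoang, \emph{Overlapping domain decomposition based exponential time differencing methods for semilinear parabolic equations}, BIT, 61 (2021), pp.~1--36.

\bibitem{Li} P.-L. Lions, \emph{On the Schwarz alternating method. II. Stochastic interpretation and order properties}, in Domain Decomposition Methods (Los Angeles, 1988), SIAM, 1989, pp.~47--70.

\bibitem{MR} T.~P. Mathew and G.~Russo, \emph{Maximum norm stability of difference schemes for parabolic equations on overset nonmatching space-time grids}, Math. Comp., 72 (2003), pp.~619--656.

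\bibitem{MHWJ} X.~Meng, T.-T.-P. Hoang, Z.~Wang and L.~Ju, \emph{Localized exponential time differencing method for shallow water equations: algorithms and numerical study}, Commun. Comput. Phys., 29 (2021), pp.~80--110.

\bibitem{Zh} J.~Zhang et al., \emph{Extreme-scale phase field simulations of coarsening dynamics on the Sunway TaihuLight supercomputer}, in Proceedings of SC16, IEEE, 2016.

\end{thebibliography}
\end{document}
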